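\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\Jl}{\underline{J}}
\newcommand{\Ju}{\overline{J}}
\newcommand{\dFM}{d_{\mathrm{FM}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathrm{u}}

\begin{document}

\title[Confined particles without energy approximation]{Global asymptotics for confined repelling particles without energy approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ confined particles in $\R^d$ with singular pair repulsion, at inverse temperature $\beta_N\gg N$. The large deviations principle of Chafa\"i, Gozlan and Zitt for their empirical measure assumes that every measure can be approximated in energy by absolutely continuous ones. We remove this assumption, together with the local integrability of the kernel, under an explicit condition linking $\beta_N$ to the modulus of continuity of the kernel. For every modulus, the condition is necessary and sufficient for the principle to hold for all kernels with that modulus. It reads $\beta_N\gg N\log N$ for semialgebraic kernels, and $\beta_N\ge cN^2$ for H\"older Boltzmann factors. Without a modulus, a smooth radial kernel may admit no large deviations principle at speed $N^2$. For a family of anisotropic Riesz kernels, we also find the rate function at the threshold $N\log N$: it is the energy plus a multiple of the mass carried by polar sets.
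\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles $x_1,\dots,x_N$ in $\R^d$, $d\ge1$, held together by an external field $V:\R^d\to\R$ and repelling each other through a symmetric kernel $W:\R^d\times\R^d\to(-\infty,+\infty]$. Their energy and their empirical measure are
\[
H_N:=\frac1N\sum_{i=1}^NV(x_i)+\frac1{N^2}\sum_{i<j}W(x_i,x_j),\qquad \mu_N:=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
At inverse temperature $\beta_N$, they are distributed according to
\[
dP_N:=Z_N^{-1}e^{-\beta_NH_N}\,dx_1\cdots dx_N .
\]
We write $a_N\gg b_N$ when $a_N/b_N\to+\infty$. The set $\M$ of probability measures on $\R^d$ carries the weak topology, metrized by the Fortet--Mourier (bounded Lipschitz) distance $\dFM$. The energy of $\mu\in\M$ is
\[
I(\mu):=\iint\varphi\,d\mu^2,\qquad \varphi(x,y):=\tfrac12\bigl(V(x)+V(y)+W(x,y)\bigr).
\]
We set $I_\star:=I-\inf I$ and $I_{\min}:=\{I_\star=0\}$.

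Chafa\"i, Gozlan and Zitt \cite[Theorem 1.1]{CGZ} proved a large deviations principle (LDP) for $\mu_N$, with speed $\beta_N\gg N\log N$ and rate function $I_\star$, under four assumptions.
\begin{itemize}
\item[(H1)] $W$ is continuous with values in $(-\infty,+\infty]$ and finite off the diagonal. For each compact $K$, the function $z\mapsto\sup\{W(x,y):x,y\in K,\ |x-y|\ge|z|\}$ is integrable near $0$.
\item[(H2)] $V$ is continuous, tends to $+\infty$ at infinity, and $\int e^{-V}dx<\infty$.
\item[(H3)] $W(x,y)\ge c-\eps_o(V(x)+V(y))$ for some $c\in\R$ and $\eps_o\in(0,1)$.
\item[(H4)] Each $\mu$ with $I(\mu)<\infty$ is a weak limit of absolutely continuous probability measures whose energies tend to $I(\mu)$.
\end{itemize}
Dupuis, Laschos and Ramanan \cite{DLR} and Garc\'ia-Zelada \cite{GZ} lowered the speed to $\beta_N\gg N$ and relaxed the first three assumptions, but they kept (H4). This last assumption is not a pointwise condition on the potentials. It was checked in \cite[Proposition 2.8]{CGZ} for kernels that are finite, or superharmonic, or translation invariant with convex energy, and the search for a more general condition was left open there.

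The purpose of this work is to determine when (H4) can be dropped. We also replace (H1) by the following assumption, which is weaker by \cite[Lemma 2.2]{CGZ}.
\begin{itemize}
\item[(H0)] $W$ is continuous with values in $(-\infty,+\infty]$, and $I\not\equiv+\infty$.
\end{itemize}

\subsection{Large deviations principle}

A \emph{gauge} is a nondecreasing function $\omega:[1,\infty)\to[0,\infty)$ with $\omega(t)\ge\log t$. We say that $W$ is \emph{$\omega$-regular} if for each compact $K\subset\R^d$ there is $C\ge2$ such that, for all $t\ge C$ and $z,z'\in K\times K$,
\begin{equation}\label{eq:reg}
W(z)\le t\quad\text{and}\quad|z-z'|\le e^{-C\omega(t)}\qquad\Longrightarrow\qquad W(z')\le Ct .
\end{equation}
Every kernel satisfying (H0) is $\omega$-regular for some gauge; see Section \ref{ss:ex}.

\begin{theorem}[Large deviations principle]\label{th:ldp}
Assume \textup{(H0)}, \textup{(H2)} and \textup{(H3)}. Suppose that $W$ is $\omega$-regular and that
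\begin{equation}\label{eq:speed}
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \frac{N\,\omega(\eps N)}{\beta_N}=0 .
\end{equation}
Then:
\begin{enumerate}
\item $I$ has compact level sets, and $\beta_N^{-1}\log Z_N\to-\inf I$.
\item The full LDP holds: for each Borel set $A\subset\M$,
\[
-\inf_{\operatorname{int}A}I_\star\le\liminf_{N\to\infty}\frac{\log P_N(\mu_N\in A)}{\beta_N}\le\limsup_{N\to\infty}\frac{\log P_N(\mu_N\in A)}{\beta_N}\le-\inf_{\operatorname{clo}A}I_\star .
\]
\item If the $\mu_N$ are defined on one probability space, then $\dFM(\mu_N,I_{\min})\to0$ almost surely.
\end{enumerate}
\end{theorem}

The gauges $\log t$ and $t$ give the two most useful cases.

\begin{corollary}[H\"older kernels]\label{co:holder}
Under \textup{(H0)}, \textup{(H2)} and \textup{(H3)}, the conclusions of Theorem \ref{th:ldp} hold in each of the following cases:
\begin{enumerate}
\item $(1+W_+)^{-1}$ is locally H\"older continuous and $\beta_N\gg N\log N$;
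\item $e^{-W}$ is locally H\"older continuous and $\liminf\beta_N/N^2>0$.
\end{enumerate}
\end{corollary}

Case (1) contains all semialgebraic kernels satisfying (H0). Suppose next that $W$ is $C^1$ off the diagonal, with $|\nabla W|\le C|x-y|^{-C}$ on compact sets. Then (1) applies if locally $W\ge c|x-y|^{-a}-C$, and (2) applies if locally $W\ge-c\log|x-y|-C$, for some $a,c>0$. No symmetry, convexity or integrability is needed. For instance, (1) covers $W(x,y)=|z|^{-1/2}+z_2^2|z|^{-5}$, $z=x-y\in\R^2$, although no absolutely continuous measure has finite energy for this kernel.

As a complement, Proposition \ref{pr:H4} shows that (H4) does hold whenever $W$ is comparable to an even function of $x-y$ with bounded convex superlevel sets.

\subsection{Optimality of the speed}

Condition \eqref{eq:speed} cannot be weakened, whatever the gauge and the dimension, even for radial kernels satisfying (H1). Call $W$ \emph{smooth radial} if $W(x,y)=w(|x-y|)\ge0$ with $w$ of class $C^\infty$ on $(0,\infty)$. For such kernels, (H3) follows from (H2).

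\begin{theorem}[Optimality]\label{th:opt}
Let $d\ge1$.
\begin{enumerate}
\item Let $\omega$ be a gauge, and let $\beta_N\gg N$ violate \eqref{eq:speed}. There is an $\omega$-regular smooth radial kernel satisfying \textup{(H1)} such that, for every $V$ satisfying \textup{(H2)}, the LDP with speed $\beta_N$ and rate function $I_\star$ fails. For $\omega(t)=\log t$ the function $(1+W)^{-1}$ is locally H\"older, and for $\omega(t)=t$ so is $e^{-W}$.
\item Let $\beta_N\gg N\log N$, for instance $\beta_N=N^2$. There is a smooth radial kernel satisfying \textup{(H1)} such that, for every $V$ satisfying \textup{(H2)}, the sequence $(\mu_N)$ obeys no LDP at speed $\beta_N$, whatever the rate function. Moreover, for $V=\Lambda|x|^2$ with a suitable $\Lambda>0$, almost surely
\[
\liminf_{N\to\infty}\dFM(\mu_N,I_{\min})=0<\limsup_{N\to\infty}\dFM(\mu_N,I_{\min}).
\]
\end{enumerate}
\end{theorem}

Thus (H4) cannot simply be deleted from \cite[Theorem 1.1]{CGZ}, and both thresholds in Corollary \ref{co:holder} are exact. The condition $\beta_N\gg N\log N$ is superfluous when (H4) is assumed \cite{DLR}. It turns out to be precisely what is needed to dispense with (H4) in case (1) of the corollary.

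\subsection{Case $\beta_N\sim\theta N\log N$}

A new rate function appears at the threshold. Let $1\le p<d$ be an integer, and write $z=(z',z'')\in\R^p\times\R^{d-p}$. For $0<a<p<s<d$ and $q>0$, set $g(0):=+\infty$ and
\[
g(z):=\frac1{|z|^a}+\frac{|z''|^q}{|z|^{s+q}},\qquad \kappa:=\frac{(d-p)(s+q-p)}{pq}.
\]
This is a Riesz kernel of order $s$ whose leading term vanishes along $\R^p\times\{0\}$. For a finite measure $\mu$, define
\[
U^\mu(x):=\int|x-y|^{-s}\,d\mu(y),\qquad \pi(\mu):=\mu\bigl(\{U^\mu=+\infty\}\bigr).
\]

\begin{theorem}[Critical speed]\label{th:crit}
Let $V$ satisfy \textup{(H2)}, and let $W$ be continuous with $C^{-1}g(x-y)\le W(x,y)\le Cg(x-y)$. Suppose that $\beta_N\gg N$ and $\beta_N/(N\log N)\to\theta\in[0,+\infty]$. Then the conclusions of Theorem \ref{th:ldp} hold with $I$ replaced throughout by
\[
J_\theta(\mu):=I(\mu)+\frac{\kappa}{\theta}\,\pi(\mu).
\]
When $\theta=0$, the last term is $0$ if $\pi(\mu)=0$ and $+\infty$ otherwise.
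\end{theorem}

These kernels satisfy (H1). The uniform law on a $p$-dimensional cube parallel to $\R^p\times\{0\}$ has finite energy and $\pi=1$, while the uniform law on a ball has $\pi=0$. Hence the rate function is $I_\star$ if and only if $\theta=+\infty$.

\subsection{Outline of the article}

Section \ref{ss:comments} discusses related work. Section \ref{se:ldp} contains the proofs of Theorem \ref{th:ldp} and Corollary \ref{co:holder}, and the sufficient condition for (H4). Theorems \ref{th:opt} and \ref{th:crit} are proved in Sections \ref{se:opt} and \ref{se:crit}.

\subsection{Comments and related topics}\label{ss:comments}

\subsubsection{Energy approximation}
Versions of (H4) are assumed in \cite{DLR,GZ,Be18} and in the recent work \cite{WZ}. Approximation results for superharmonic kernels, and for radial kernels decreasing near the origin, can be found in \cite{CT,CP}. The work closest to ours is that of Berman \cite{Be21}, which mainly concerns Coulomb and Riesz kernels with a general reference measure. He characterizes energy approximation in potential-theoretic terms, and shows that it is not necessary for the LDP at speed $N^2$. His argument, like that of \cite{BLW}, rests on Bernstein--Markov inequalities and on the convexity of the energy. Here the reference measure is Lebesgue measure, the kernel is general, and convexity plays no role.

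\subsubsection{Ingredients}
The upper bound $I$ and the reduction to small balls follow \cite{CGZ}. Independent sampling gives the lower bound for regular measures in \cite{DLR,GZ,WZ}, and random sampling gives the $\Gamma$-convergence of the discrete energies in \cite{GZ,CPT}. We sample from the singular measure itself, delete the few points involved in an interaction larger than $\eps N$, and only then thicken the configuration. The middle step is the deletion method of probabilistic combinatorics. Lemma \ref{le:shift} is a small ball inequality of the type found in \cite{AY,LM}.

\subsubsection{Open questions}
Theorems \ref{th:ldp} and \ref{th:opt} give a necessary and sufficient condition for each class of kernels, not for each single kernel. We do not know whether an LDP holds at speed $\theta N\log N$ for every semialgebraic kernel.

\section{Proof of the large deviations principle---Theorem \ref{th:ldp}}\label{se:ldp}

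From now on, (H0), (H2) and (H3) are in force and $\beta_N\gg N$. Note that \eqref{eq:speed} implies $\beta_N\gg N\log N$. All arguments of this section remain valid when $N$ runs through a subsequence. Lebesgue measure is denoted by $|\cdot|$, and $\un_Q$ is the uniform law on $Q$. We use Hoeffding's strong law \cite{Ho}: if $Y_1,Y_2,\dots$ are independent with law $\mu$, and $U\in L^1(\mu^2)$ is symmetric, then $n^{-2}\sum_{i\ne j\le n}U(Y_i,Y_j)\to\iint U\,d\mu^2$ almost surely.

\subsection{Elementary bounds}

After adding a constant to $V$, we may assume that $V\ge0$ and that $c=0$ in (H3). With $\lambda:=1/(1-\eps_o)$, we then have $\varphi(x,y)\ge(V(x)+V(y))/(2\lambda)\ge0$. Therefore $I\ge\lambda^{-1}\int V\,d\mu$. Moreover $I$ is the supremum over $M$ of the continuous functionals $\iint\varphi\wedge M\,d\mu^2$, so it has compact level sets. Since $N^2H_N=\sum_{i\ne j}\varphi(x_i,x_j)+\sum_iV(x_i)$, we have
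\begin{equation}\label{eq:H}
H_N\ge\frac1\lambda\int V\,d\mu_N,\qquad H_N\ge\iint\varphi\wedge M\,d\mu_N^2-\frac MN .
\end{equation}
Let $d\nu:=e^{-V}dx$, a finite measure with density at most $1$. When $\beta_N\ge\lambda N$, the first inequality gives, for each Borel set $S\subset(\R^d)^N$,
\begin{equation}\label{eq:vol}
\int_Se^{-\beta_NH_N}dx\le\nu^{\otimes N}(S)\exp\Bigl(-(\beta_N-\lambda N)\inf_SH_N\Bigr).
\end{equation}
In particular $Z_N\le C^N$. Set $\Gamma_N(A):=\int\IND_{\{\mu_N\in A\}}e^{-\beta_NH_N}dx$. With $B(\mu,r)$ the open ball for $\dFM$, define
\[
\Jl(\mu):=-\lim_{r\to0}\limsup_{N\to\infty}\frac{\log\Gamma_N(B(\mu,r))}{\beta_N},\qquad
\Ju(\mu):=-\lim_{r\to0}\liminf_{N\to\infty}\frac{\log\Gamma_N(B(\mu,r))}{\beta_N}.
\]
Both functions are lower semi-continuous, and $\Jl\le\Ju$.

\begin{lemma}[Upper bound]\label{le:upper}
Let $\mu\in\M$, $E>0$ and $c\in[0,\infty]$. Suppose that, for some $r>0$, the sets $S_N:=\{\mu_N\in B(\mu,r),\ H_N\le E\}$ satisfy $\limsup\beta_N^{-1}\log\nu^{\otimes N}(S_N)\le-c$. Then $\Jl(\mu)\ge\min(E,I(\mu)+c)$. In particular, $\Jl\ge I$.
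\end{lemma}

\begin{proof}
Let $A<I(\mu)$. By \eqref{eq:H}, after decreasing $r$ we have $H_N\ge A$ on $S_N$ for large $N$. Apply \eqref{eq:vol} to $S_N$ and to $\{H_N>E\}$, and let $A\uparrow I(\mu)$. The choice $c=0$ is allowed for every $E$, which gives the last claim.
\end{proof}

The next lemma will provide positive values of $c$ in Sections \ref{se:opt} and \ref{se:crit}.

\begin{lemma}[Cost of attached particles]\label{le:attach}
Let $D\subset\R^d$ be a Borel set with $N|D|\le1$. Let $S$ be the set of configurations having a set $F'$ of at least $n$ indices such that each $i\in F'$ satisfies $x_i-x_j\in D$ for some $j\notin F'$. Then $\nu^{\otimes N}(S)\le C^N(N|D|)^n$, where $C$ depends only on $V$.
\end{lemma}

\begin{proof}
There are at most $2^N$ choices of $F'$. Once the $x_j$ with $j\notin F'$ are fixed, each $x_i$ with $i\in F'$ lies in a set of $\nu$-measure at most $N|D|$.
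\end{proof}

\begin{lemma}[Lower bound for bounded densities]\label{le:density}
Let $\mu\in\M$ have compact support, a bounded density $f$ and finite energy. There are sets $T_N\subset(\operatorname{supp}\mu)^N$ with $|T_N|\ge e^{-O(N)}$ such that, uniformly on $T_N$, $\mu_N\to\mu$ and $N^{-2}\sum_{i\ne j}W(x_i,x_j)\to\iint W\,d\mu^2$. Consequently $\Ju(\mu)\le I(\mu)$.
\end{lemma}

\begin{proof}
Both convergences hold in probability under $\mu^{\otimes N}$. So they hold uniformly on suitable sets with $\mu^{\otimes N}(T_N)\ge1/2$, and then $|T_N|\ge\frac12\|f\|_\infty^{-N}$.
\end{proof}

\subsection{A standard reduction}

\begin{proposition}[Reduction to balls]\label{pr:red}\leavevmode
\begin{enumerate}
\item If $\Jl=\Ju=:J\not\equiv+\infty$, then the conclusions of Theorem \ref{th:ldp} hold with $J$ in place of $I$.
\item Assume \textup{(H1)}, and let $\un$ be the uniform law on the unit ball. If $(\mu_N)$ satisfies an LDP at speed $\beta_N$ with a lower semi-continuous rate function $R$, then $\Jl=\Ju=R+I(\un)-R(\un)$.
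\end{enumerate}
\end{proposition}

\begin{proof}
(1) The level sets of $J$ are compact, since $J$ is lower semi-continuous and $J\ge I$. The sets $\{\int V\,d\mu\le L\}$ are compact, so $(\Gamma_N)$ is exponentially tight by \eqref{eq:H} and \eqref{eq:vol}. The usual covering argument \cite[Proposition 2.1]{CGZ} gives the large deviations upper bound for $\Gamma_N$ with the function $J$. The lower bound on open sets follows from the definition of $\Ju$. Applied to the whole space, these bounds give $\beta_N^{-1}\log Z_N\to-\inf J$, and the LDP follows. As $\beta_N\gg N$, the Borel--Cantelli lemma gives the almost sure convergence.

(2) The LDP implies that the lower and upper limits of $\beta_N^{-1}\log P_N(\mu_N\in B(\mu,r))$ both tend to $-R(\mu)$ as $r\to0$. Moreover $\Jl(\un)=\Ju(\un)=I(\un)<\infty$, by Lemmas \ref{le:upper} and \ref{le:density}. Since $\Gamma_N=Z_NP_N(\mu_N\in\cdot)$, it follows that $\beta_N^{-1}\log Z_N\to R(\un)-I(\un)$. This limit is finite because $Z_N\le C^N$, and the claim follows.
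\end{proof}

\subsection{The lower bound and the full LDP}

\begin{lemma}[Sampling and deletion]\label{le:sample}
Let $\mu\in\M$ be supported in a compact set $K$, and let $U\ge0$ be a symmetric $\mu^2$-integrable function. Put $U_M:=U\IND_{\{U>M\}}$ and $\tau(M):=\iint U_M\,d\mu^2$, and let $\eps>0$. For all large $N$ there are points $y_1,\dots,y_N\in K$, depending on $N$, such that:
\begin{enumerate}
\item $N^{-1}\sum_i\delta_{y_i}\to\mu$;
\item $U(y_i,y_j)\le\eps N$ for all $i\ne j$;
\item $\limsup_NN^{-2}\sum_{i\ne j}U_M(y_i,y_j)\le\tau(M)$ for each integer $M\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a realization $Y_1,Y_2,\dots\in K$ of an independent sample of $\mu$ for which the empirical measures converge to $\mu$ and Hoeffding's law holds for every $U_M$. Call $i\le2N$ bad if $U(Y_i,Y_j)>\eps N$ for some $j\le2N$, $j\ne i$. When $\eps N\ge M$, the number $b_N$ of bad indices satisfies
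\[
b_N\le\frac1{\eps N}\sum_{i\ne j\le2N}U_M(Y_i,Y_j).
\]
So $\limsup b_N/N\le4\tau(M)/\eps$. Since $\tau(M)\to0$, we get $b_N=o(N)$. Let $y_1,\dots,y_N$ be the first $N$ points of the sample whose indices are not bad. They satisfy (2). They lie among the first $N+o(N)$ points, which gives (1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ldp}]
By Lemma \ref{le:upper} and Proposition \ref{pr:red}, it suffices to show that $\Ju(\mu)\le I(\mu)$ when $I(\mu)<\infty$. The normalized restrictions of $\mu$ to large balls converge to $\mu$, and their energies converge to $I(\mu)$ by monotone convergence. Since $\Ju$ is lower semi-continuous, we may assume that $\mu$ has compact support $K$. Let $C$ be the constant in \eqref{eq:reg} for the closed $1$-neighborhood $K'$ of $K$.

Fix $\eps>0$, and apply Lemma \ref{le:sample} with $U=W_+$. Set
\[
r_N:=\tfrac12e^{-C\omega(\eps N)},\qquad T_N:=\{x:|x_i-y_i|\le r_N\text{ for all }i\}.
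\]
Since $r_N\to0$, we have $\mu_N\to\mu$ uniformly on $T_N$. Let $x\in T_N$ and $i\ne j$. For large $N$, the number $t:=\max(C,U(y_i,y_j))$ is at most $\eps N$, so \eqref{eq:reg} gives $W(x_i,x_j)\le Ct$. Hence, for each integer $M\ge C$,
\[
W(x_i,x_j)\le W(x_i,x_j)\wedge CM+C\,U_M(y_i,y_j).
\]
The function $W\wedge CM$ is bounded and continuous on $K'\times K'$. Therefore
\[
\limsup_{N\to\infty}\sup_{T_N}H_N\le\int V\,d\mu+\frac12\iint W\wedge CM\,d\mu^2+\frac C2\tau(M)\le I(\mu)+\frac C2\tau(M).
\]
Let $M\to\infty$. Since $|T_N|\ge\exp(-dCN\omega(\eps N)-O(N))$, we obtain
\[
\Ju(\mu)\le I(\mu)+dC\limsup_{N\to\infty}\frac{N\omega(\eps N)}{\beta_N}.
\]
The constant $C$ does not depend on $\eps$, so \eqref{eq:speed} completes the proof.
\end{proof}

\subsection{Examples of regular kernels}\label{ss:ex}

\begin{proof}[Proof of Corollary \ref{co:holder}]
Let $f=(1+W_+)^{-1}$ be $\alpha$-H\"older on $K\times K$. If $W(z)\le t$ and $|z-z'|\le c(1+t)^{-1/\alpha}$ with $c$ small, then $f(z')\ge1/(2+2t)$. So $W$ is $\log$-regular. In the same way, if $e^{-W}$ is $\alpha$-H\"older, then $W(z)\le t$ and $|z-z'|\le ce^{-t/\alpha}$ imply $W(z')\le t+\log2$. So $W$ is regular for the gauge $\omega(t)=t$. For these two gauges, \eqref{eq:speed} is equivalent to the stated conditions on $\beta_N$.
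\end{proof}

A continuous semialgebraic function is locally H\"older, by the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. This covers the first example after the corollary. In the examples with $|\nabla W|\le C|x-y|^{-C}$, the function $f=(1+W_+)^{-1}$ or $f=e^{-W}$ satisfies $f\le C|x-y|^\alpha$ locally, for some $\alpha>0$. Let $z=(x,y)$ and $h=|z-z'|$ be small, and fix a small $\epsilon>0$. If $|x-y|\le h^\epsilon$, both $f(z)$ and $f(z')$ are $O(h^{\alpha\epsilon})$. Otherwise the gradient bound gives $|f(z)-f(z')|=O(h^{1-C\epsilon})$. So $f$ is locally H\"older.

Finally, let $W$ satisfy (H0). Choose a decreasing sequence $r_n\in(0,1/n]$ such that $W\wedge3n$ varies by at most $1$ over distances at most $r_n$ in $\{|x|,|y|\le n\}$. Then $W$ is regular for the gauge $\omega(t)=\log(1/r_{\lceil t\rceil})$.

\subsection{A sufficient condition for (H4)}

For a finite measure $\sigma$, write $m_\sigma(A):=\sigma^2(\{x-y\in A\})$.

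\begin{lemma}[Shifted convex sets]\label{le:shift}
If $D\subset\R^d$ is bounded, open, convex and symmetric, then $m_\sigma(D+z)\le25^d\,m_\sigma(D)$ for all $z\in\R^d$.
\end{lemma}

\begin{proof}
Let $F(u):=\sigma(u+D)$ and $G(u):=\sigma(u+D/2)$. If $x-y-z\in D$, then $(x+D)\cap(y+z+D)$ contains $(x+y+z)/2+D/2$. Hence
\[
|D/2|\,m_\sigma(D+z)\le\int F(u)F(u-z)\,du\le\|F\|_2^2 .
\]
A family of disjoint translates of $D/4$ centered in $D$ has at most $5^d$ members, by comparing volumes. A maximal such family shows that $5^d$ translates of $D/2$ cover $D$. So $\|F\|_2\le5^d\|G\|_2$. Finally,
\[
\|G\|_2^2=\iint\bigl|(x+D/2)\cap(y+D/2)\bigr|\,d\sigma^2\le|D/2|\,m_\sigma(D).\qedhere
\]
\end{proof}

Call $h:\R^d\to[0,\infty]$ a \emph{convex profile} if it is even and $\{h>t\}$ is bounded, open and convex for all large $t$. Let $\sigma_\delta$ be the convolution of $\sigma$ with the uniform law on the ball of radius $\delta$.

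\begin{lemma}[Mollification]\label{le:moll}
Let $h$ be a convex profile and $\sigma$ a finite compactly supported measure with $\iint h(x-y)\,d\sigma^2<\infty$. Suppose that $W(x,y)\le Ch(x-y)+C$ for $x,y$ near the support of $\sigma$. Then $\iint W\,d\sigma_\delta^2\to\iint W\,d\sigma^2$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The quantity $m_{\sigma_\delta}(D)$ is an average of the $m_\sigma(D+z)$. Apply Lemma \ref{le:shift} to $D=\{h>t\}$ and integrate over $t>M$. For large $M$, we get
\[
\iint(h(x-y)-M)_+\,d\sigma_\delta^2\le25^d\iint(h(x-y)-M)_+\,d\sigma^2 ,
\]
and the right-hand side tends to $0$ as $M\to\infty$. So $W$ is uniformly integrable with respect to the $\sigma_\delta^2$, for small $\delta$. Its truncations are continuous, and the result follows.
\end{proof}

\begin{proposition}[Sufficient condition for (H4)]\label{pr:H4}
Suppose that for each compact $K$ there are a convex profile $h$ and a constant $C$ such that $h(x-y)/C-C\le W(x,y)\le Ch(x-y)+C$ on $K\times K$. Then \textup{(H4)} holds, and the conclusions of Theorem \ref{th:ldp} hold for every $\beta_N\gg N$.
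\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{th:ldp}, it suffices to consider a compactly supported $\mu$ of finite energy. The lower bound on $W$ allows us to apply Lemma \ref{le:moll}, so $I(\mu_\delta)\to I(\mu)$. This gives (H4). Lemma \ref{le:density} and the lower semi-continuity of $\Ju$ give $\Ju(\mu)\le I(\mu)$.
\end{proof}

\section{Proof of the optimality of the speed---Theorem \ref{th:opt}}\label{se:opt}

We build a kernel which is moderate on a sequence of thin shells and very large between them. A configuration of bounded energy which is clustered at one scale must then stay clustered at all smaller scales, and this is costly in volume.

\subsection{Construction of the kernel}

Let $\gamma\in(0,+\infty]$ be the left-hand side of \eqref{eq:speed}, and let $b:=d+1$. There are no $d+2$ equidistant points in $\R^d$. By compactness, there is $\eta\in(0,1/10)$ such that no $b+1$ points have all their mutual distances in $[1-\eta,1+\eta]$. Fix $L\ge\max(2b^6,10/\eta)$.

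Choose $N_1<N_2<\cdots$ with $N_k\ge4^kb$, such that $j_k:=\lfloor\log_b(2^{-k}N_k)\rfloor$ is strictly increasing and
\begin{equation}\label{eq:Nk}
\liminf_{k\to\infty}\frac{N_k\,\omega(4^{-k}N_k/b)}{\beta_{N_k}}\ge\gamma .
\end{equation}
For $j\ge0$, set
\[
M_j:=\max\Bigl(b^{j/2},\max_{k:\,j_k\le j}2^{-k}b^{j_k}\Bigr),\qquad R_j:=L^{-j}e^{-\omega(M_j)},\qquad\rho_j:=(1+\eta)R_j .
\]
The sequence $(M_j)$ is nondecreasing, so $R_{j+1}\le R_j/L$. Moreover,
\begin{equation}\label{eq:M}
b^{j/2}\le M_j\le b^j,\qquad M_{j_k}\ge4^{-k}N_k/b,\qquad\sum_jM_jb^{-j}\le\sum_jb^{-j/2}+2\sum_k2^{-k}<\infty .
\end{equation}
Define $w(0):=+\infty$, $w:=M_0=1$ on $[R_0,\infty)$, and for $j\ge0$,
\[
w:=M_j\ \text{ on }[(1-\tfrac\eta2)R_j,(1+\tfrac\eta2)R_j],\qquad w:=b^{6(j+1)}\ \text{ on }G_j:=[\rho_{j+1},(1-\eta)R_j].
\]
The remaining intervals have lengths $\eta R_j/2$. On them, interpolate by rescaled copies of a fixed smooth monotone step function. Let $W(x,y):=w(|x-y|)$.

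For $j\ge1$, we have $M_j\le w\le b^{6(j+1)}$ on $[(1-\eta)R_j,(1-\eta)R_{j-1}]$. So $W$ is continuous, and (H1) holds because $\sum_jb^{6j}R_{j-1}^d<\infty$. We also have $b^{6j}\le1/R_j$ and $L^j\le M_j^C\le e^{C\omega(M_j)}$. It follows that, for $r>0$ and $t\ge2$,
\begin{equation}\label{eq:w}
|w'(r)|\le Cr^{-2},\qquad\text{and}\qquad w(r)\le t\ \Longrightarrow\ r\ge e^{-C\omega(t)} .
\end{equation}
Thus $w(r)\le t$ and $|r-r'|\le ce^{-2C\omega(t)}$, with $c$ small, imply $w(r')\le t+1$. So $W$ is $\omega$-regular. For $\omega(t)=\log t$ and $\omega(t)=t$, \eqref{eq:w} places $W$ among the examples of Section \ref{ss:ex}, which proves the H\"older claims.

\subsection{Propagation of clustering}

For $\sigma\in\M$, set
\[
m_j(\sigma):=\sigma^2(\{|x-y|<\rho_j\}),\qquad\mathcal W(\sigma):=\iint_{x\ne y}W\,d\sigma^2 .
\]

\begin{lemma}[Propagation]\label{le:prop}
For $j\ge i\ge1$, we have $b^jm_j(\sigma)\ge b^im_i(\sigma)-2(1+\mathcal W(\sigma))\,b^{1-i}$.
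\end{lemma}

\begin{proof}
Fix $j\ge1$, and draw $n:=b^{2j}$ independent points with law $\sigma$. Since $w\ge b^{6j}$ on $G_{j-1}\cup G_j$, the probability that one of their mutual distances lies in this set is at most $n^2b^{-6j}\mathcal W(\sigma)=b^{-2j}\mathcal W(\sigma)$.

Suppose that this does not happen. Since $2\rho_j\le(1-\eta)R_{j-1}$ and $2\rho_{j+1}\le(1-\eta)R_j$, the conditions $|x-y|<\rho_j$ and $|x-y|<\rho_{j+1}$ both define equivalence relations on the sample. Two points related by the first but not by the second are at a distance in $[(1-\eta)R_j,(1+\eta)R_j]$. So each class of the first relation splits into at most $b$ classes of the second. Let $X_j$ be the proportion of the $n^2$ ordered pairs, diagonal included, at distance less than $\rho_j$, and define $X_{j+1}$ likewise. The Cauchy--Schwarz inequality gives $X_{j+1}\ge X_j/b$.

Now take expectations. As $\mathbb EX_j\ge m_j(\sigma)$ and $\mathbb EX_{j+1}\le m_{j+1}(\sigma)+1/n$, we obtain
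\[
m_{j+1}(\sigma)\ge m_j(\sigma)/b-b^{-2j}(1+\mathcal W(\sigma)).
\]
Multiply by $b^{j+1}$ and sum over $j$.
\end{proof}

Call $\mu\in\M$ \emph{clustered} if there is $j_0$ such that $b^jm_j(\sigma)\ge1$ for all $j\ge j_0$ and all probability measures $\sigma\le2\mu$.

\begin{lemma}[Clustered measures]\label{le:cantor}
For every $V$, there is a clustered measure of finite energy. For $V=\Lambda|x|^2$ with a suitable $\Lambda$, all minimizers of $I$ are clustered.
\end{lemma}

\begin{proof}
Let $\xi_0,\xi_1,\dots$ be independent and uniform on the $b$ vertices of a regular simplex with unit edges, one vertex being the origin. Let $\mu^{(i)}$ be the law of $\sum_{j\ge i}R_j\xi_j$. Two independent copies of the sequence $(\xi_l)_{l\ge i}$ first differ at the index $j$ with probability at most $b^{i-j}$. The distance between the two sums then differs from $R_j$ by at most $\sum_{l>j}R_l\le\eta R_j/2$. Hence, by \eqref{eq:M},
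\[
\iint W\,d(\mu^{(i)})^2\le b^i\sum_{j\ge i}M_jb^{-j}<\infty .
\]
For each $j$, the measure $\mu^{(0)}$ is carried by $b^j$ sets of diameter less than $\rho_j$. By the Cauchy--Schwarz inequality, it is clustered.

Take $\Lambda:=b^iR_i^{-2}$ with $i$ large. The measure $\mu^{(i)}$ is carried by $\{|x|\le2R_i\}$, so $\inf I\le I(\mu^{(i)})\le5b^i$. Let $\mu$ be a minimizer and $\sigma\le2\mu$ a probability measure. Then $\mathcal W(\sigma)\le40b^i$. Also $\int|x|^2d\mu\le5R_i^2$, so $\sigma(\{|x|<5R_i\})\ge1/2$. Since $10R_i\le\rho_{i-1}$, this gives $m_{i-1}(\sigma)\ge1/4$. By Lemma \ref{le:prop}, for all $j\ge i$,
\[
b^jm_j(\sigma)\ge b^{i-1}/4-2(1+40b^i)b^{2-i},
\]
which exceeds $1$ if $i$ is large enough.
\end{proof}

\begin{proposition}[Loss along a subsequence]\label{pr:loss}
If $\mu$ is clustered, then
\[
\lim_{r\to0}\limsup_{k\to\infty}\frac{\log\Gamma_{N_k}(B(\mu,r))}{\beta_{N_k}}\le-I(\mu)-\frac\gamma2 .
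\]
\end{proposition}

\begin{proof}
Fix $E>0$. Choose $i\ge\max(j_0,1)$ with $2(1+8E)b^{1-i}\le1/4$. There is $r>0$ such that $b^im_i(\sigma)\ge1/2$ whenever $\sigma\in\M$ and $\sigma\le2\mu'$ for some $\mu'\in B(\mu,r)$. Indeed, counterexamples with $r\to0$ would form a tight sequence whose limit points are at most $2\mu$, and $m_i$ is lower semi-continuous.

Let $N=N_k$ with $k$ large, and consider a configuration with $\mu_N\in B(\mu,r)$ and $H_N\le E$. Let $F$ be a maximal set of indices whose points are at mutual distances at least $\rho_{j_k}$. Suppose that $\#F\ge N/2$. The empirical measure $\sigma$ of these points satisfies $\sigma\le2\mu_N$ and $\mathcal W(\sigma)\le8E$. Lemma \ref{le:prop} then gives
\[
\frac2N\ge\frac1{\#F}=m_{j_k}(\sigma)\ge\frac{b^{-j_k}}4\ge\frac{2^k}{4N},
\]
which is false for $k\ge4$. So more than $N/2$ particles lie outside $F$, and each is within distance $\rho_{j_k}$ of a particle of $F$.

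Let $D$ be the centered ball of radius $\rho_{j_k}$. Since $N\le2^kb^{j_k+1}$ and $j_k\ge k$, we have, for large $k$,
\[
N|D|\le C(2b/L)^{j_k}e^{-\omega(M_{j_k})}\le e^{-\omega(4^{-k}N/b)}.
\]
By Lemma \ref{le:attach} and \eqref{eq:Nk}, the hypothesis of Lemma \ref{le:upper} holds along $(N_k)$ with $c=\gamma/2$. Let $E\to\infty$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
(1) Let $\mu$ be clustered and of finite energy. Proposition \ref{pr:loss} gives $\Ju(\mu)>I(\mu)$. An LDP with rate function $I_\star$ would give $\Ju=I$, by Proposition \ref{pr:red}(2).

(2) Set $n_1:=1$. Choose inductively a nondecreasing sequence $c_i\ge\beta_{in_i}$ and integers $n_{i+1}\ge n_i+1+e^{c_i}$. Let $\omega(t):=\log t+c_i$ on $[n_i,n_{i+1})$. For $N=in_i$ with $i\ge1/\eps$, we have $\omega(\eps N)\ge\beta_N$. So $\gamma=+\infty$. For $N=N_i':=n_{i+1}-1$, we have $\omega(N)\le2\log N$. So \eqref{eq:speed} holds along $(N_i')$.

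Take the kernel constructed from this gauge. Theorem \ref{th:ldp} applies along $(N_i')$. It follows that $\Jl=I$ and that $\dFM(\mu_{N_i'},I_{\min})\to0$ almost surely. On the other hand, $\Ju(\mu)=+\infty$ for every clustered $\mu$. Thus $\Jl\ne\Ju$, and Proposition \ref{pr:red}(2) excludes any LDP.

Finally, let $V=\Lambda|x|^2$ be as in Lemma \ref{le:cantor}. By Lemma \ref{le:density}, $Z_N\ge e^{-C\beta_N}$. By Proposition \ref{pr:loss}, each $\mu\in I_{\min}$ is the center of a ball $B$ with $P_{N_k}(\mu_{N_k}\in B)\le e^{-\beta_{N_k}}$ for large $k$. Finitely many of these balls cover the compact set $I_{\min}$. The Borel--Cantelli lemma gives $\liminf_k\dFM(\mu_{N_k},I_{\min})>0$ almost surely.
\end{proof}

\section{Proof of the LDP at the critical speed---Theorem \ref{th:crit}}\label{se:crit}

Since $g(z)\le1+2|z|^{-s}$, the kernel satisfies (H1). By Proposition \ref{pr:red}, it suffices to prove that $\Jl\ge J_\theta\ge\Ju$. We write $\mathcal E(\sigma):=\int U^\sigma d\sigma$ for the Riesz energy of order $s$.

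\subsection{A tool from potential theory}

The following fact is classical \cite{La}. We include the short proof.

\begin{lemma}[Polar sets]\label{le:polar}
If $\mu$ and $\sigma$ are finite measures and $\mathcal E(\sigma)<\infty$, then $\sigma(\{U^\mu=\infty\})=0$.
\end{lemma}

\begin{proof}
Otherwise there are $n$ and a compact set $K\subset\{U^\mu=\infty\}\cap\{U^\sigma\le n\}$ with $\sigma(K)>0$. Let $\sigma'$ be the restriction of $\sigma$ to $K$. If $x^*$ is a point of $K$ nearest to $x$, then $|x^*-y|\le2|x-y|$ for all $y\in K$. So $U^{\sigma'}\le2^sn$ everywhere. This contradicts $\int U^{\sigma'}d\mu=\int U^\mu d\sigma'=\infty$.
\end{proof}

\subsection{Proof of the upper bound}

Fix $E>0$ and $\epsilon\in(0,1)$, and let $\ell_N:=N^{-(1-\epsilon)/p}$. Call a set of indices \emph{separated} if the corresponding points are at mutual distances at least $\ell_N$.

\begin{lemma}[Separated particles have a regular limit]\label{le:sep}
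Along a sequence $N\to\infty$, consider configurations with $H_N\le E$ and separated sets $F_N$. If $\sigma_N:=N^{-1}\sum_{i\in F_N}\delta_{x_i}$ converges weakly to $\sigma$, then $\mathcal E(\sigma)<\infty$.
\end{lemma}

\begin{proof}
Choose $p'$ with $p<p'<\min(s,p/(1-\epsilon))$, and $L\ge2$ with $25^d(5L)^p\le L^{p'}$. Put $r_j:=L^{-j}$ and
\[
m_j:=m_{\sigma_N}(\{|z|<r_j\}),\qquad e_j:=m_{\sigma_N}(\{|z|<r_j,\ |z''|\ge r_{j+1}/2\}).
\]
On the set defining $e_j$, we have $g\ge(2L)^{-q}L^{js}$. Each $z$ belongs to at most two of these sets, and $z=0$ belongs to none. Hence $\sum_jL^{js}e_j\le CE$.

The set $\{|z|<r_j,\ |z''|<r_{j+1}/2\}$ is covered by $(5L)^p$ open balls of radius $r_{j+1}$. By Lemma \ref{le:shift},
\begin{equation}\label{eq:rec}
m_j\le e_j+L^{p'}m_{j+1}.
\end{equation}
Let $n$ be the first integer with $r_n\le\ell_N$. Only the diagonal contributes to $m_n$, so $L^{p'n}m_n\le(L/\ell_N)^{p'}/N\to0$. Iterating \eqref{eq:rec} up to $n$ gives $m_j\le\sum_{i\ge j}L^{p'(i-j)}e_i+o(1)$ for each fixed $j$. Thus, for each fixed $k$,
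\[
\sum_{j=0}^kL^{js}m_j\le\sum_iL^{is}e_i\sum_{j\le i}L^{-(s-p')(i-j)}+o(1)\le C'E+o(1).
\]
The sets $\{|z|<r_j\}$ are open, so we may pass to the limit in $N$ and then in $k$. We get $\sum_jL^{js}m_\sigma(\{|z|<L^{-j}\})<\infty$, which implies $\mathcal E(\sigma)<\infty$.
\end{proof}

\begin{proposition}[Upper bound]
We have $\Jl\ge J_\theta$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:upper}, we may assume that $\pi:=\pi(\mu)>0$ and $\theta<\infty$. Take $\epsilon$ small. We claim that there is $r>0$ such that, for large $N$, if $\mu_N\in B(\mu,r)$ and $H_N\le E$, then every separated set has at most $(1-\pi+\epsilon)N$ elements. If not, we obtain a sequence of configurations with $\mu_N\to\mu$, and measures $\sigma_N\le\mu_N$ as in Lemma \ref{le:sep}. A subsequence converges to some $\sigma\le\mu$ with mass at least $1-\pi+\epsilon$ and $\mathcal E(\sigma)<\infty$. By Lemma \ref{le:polar}, $\sigma$ is carried by $\{U^\mu<\infty\}$, so its mass is at most $1-\pi$. This contradiction proves the claim.

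For such a configuration, take a maximal separated set $F$. At least $(\pi-\epsilon)N$ particles lie outside $F$, each within distance $\ell_N$ of a particle of $F$. Since $H_N\le E$, at most $CEN^{1-\epsilon}$ pairs have $g(x_i-x_j)>N^{1+\epsilon}$. So, for large $N$, at least $(\pi-2\epsilon)N$ indices $i\notin F$ satisfy $x_i-x_j\in D_N$ for some $j\in F$, where
\[
D_N:=\bigl\{z:\ |z'|\le\ell_N,\ |z''|^q\le N^{1+\epsilon}\ell_N^{s+q}\bigr\}.
\]
By the definition of $\kappa$,
\[
N|D_N|=CN\ell_N^p\bigl(N^{1+\epsilon}\ell_N^{s+q}\bigr)^{(d-p)/q}=CN^{-\kappa+C_1\epsilon},
\]
where $C_1$ depends only on $d,p,q,s$. Lemmas \ref{le:attach} and \ref{le:upper} give
\[
\Jl(\mu)\ge\min\Bigl(E,\ I(\mu)+\frac{(\pi-2\epsilon)(\kappa-C_1\epsilon)}\theta\Bigr).
\]
Let $E\to\infty$ and $\epsilon\to0$.
\end{proof}

\subsection{The lower bound}

A \emph{flat cube} is a closed $p$-dimensional cube contained in some $\R^p\times\{y\}$. Call $\mu\in\M$ \emph{elementary} if $\mu=\sigma_0+\sum_{l=1}^nc_l\un_{Q_l}$, where $\sigma_0$ has compact support and a bounded density, the $Q_l$ are flat cubes, $c_l>0$, and the supports of the summands are pairwise disjoint. We allow $\sigma_0=0$ or $n=0$.

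\begin{lemma}[Elementary measures]\label{le:elem}
If $\mu$ is elementary, then $\Ju(\mu)\le I(\mu)+\frac\kappa\theta\sum_lc_l$.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma \ref{le:density}, so we may assume that $n\ge1$ and $\theta>0$. Choose integers $N_l=c_lN+O(1)$ such that $N_0:=N-\sum_{l\ge1}N_l$ is nonnegative, and is zero if $\sigma_0=0$. Set
\[
\delta_N:=N^{-(s+q-p)/(pq)}/\log N .
\]
Cut $Q_l$ into $\lceil N_l^{1/p}\rceil^p$ equal subcubes and keep $N_l$ of them. Shrink each by a factor $2$ about its center, and thicken it by a ball of radius $\delta_N$ in the variable $z''$. Put one particle in each of the resulting cells. Place the other $N_0$ particles in the set $T_{N_0}$ given by Lemma \ref{le:density} for the normalization of $\sigma_0$. Then $\mu_N\to\mu$ uniformly over all these configurations.

Consider two particles attached to the same $Q_l$, whose subcubes differ by $u\in\mathbb Z^p\setminus\{0\}$. Their difference $z$ satisfies $|z'|\ge c|u|N^{-1/p}$ and $|z''|\le2\delta_N$. The pairs of this kind with $|z|\le\varrho$ therefore contribute to $H_N$ at most
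\[
\frac CN\sum_{0<|u|\le C\varrho N^{1/p}}\Bigl(\frac{N^{a/p}}{|u|^a}+\frac{\delta_N^qN^{(s+q)/p}}{|u|^{s+q}}\Bigr)\le C\varrho^{p-a}+\frac C{(\log N)^q}.
\]
Away from the diagonal, and in particular between different summands, $W$ is bounded and continuous. Letting $N\to\infty$ and then $\varrho\to0$, we get $H_N\le I(\mu)+o(1)$ uniformly.

The $(N-N_0)!$ ways of assigning the first $N-N_0$ particles to the cells give disjoint sets of configurations. Their total volume is at least
\[
e^{-O(N)}(N-N_0)!\,\bigl(N^{-1}\delta_N^{d-p}\bigr)^{N-N_0}=\exp\Bigl(-\Bigl(\kappa\sum_lc_l+o(1)\Bigr)N\log N\Bigr),
\]
which completes the proof.
\end{proof}

\begin{lemma}[Flattening]\label{le:flat}
Let $\sigma\in\M$ have compact support $K$ and $\iint W\,d\sigma^2<\infty$, and let $\eps>0$. There are measures $\sigma^{(n)}\to\sigma$, each an average of uniform laws on disjoint flat cubes, with supports in shrinking neighborhoods of $K$, such that
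\[
\limsup_{n\to\infty}\iint W\,d(\sigma^{(n)})^2\le\iint W\,d\sigma^2+C\eps .
\]
Here $C$ depends only on the kernel.
\end{lemma}

\begin{proof}
Lemma \ref{le:sample} with $U(x,y)=g(x-y)$ gives points $y_1,\dots,y_n\in K$ at mutual distances at least $\varrho_n:=(\eps n)^{-1/a}$. Let $Q_i$ be a flat cube of center $y_i$ and diameter $\varrho_n/2$, and set $\sigma^{(n)}:=n^{-1}\sum_i\un_{Q_i}$. The cubes are disjoint, and $\sigma^{(n)}\to\sigma$. Since $a<p$, the self-interactions of the cubes contribute at most $C\varrho_n^{-a}/n=C\eps$.

If $x\in Q_i$ and $y\in Q_j$ with $i\ne j$, then $(x-y)''=(y_i-y_j)''$ and $|x-y|\ge|y_i-y_j|/2$. So $W(x,y)\le C'U(y_i,y_j)$, and hence
\[
W(x,y)\le W(x,y)\wedge C'M+C'U_M(y_i,y_j).
\]
The upper limit is therefore at most $\iint W\,d\sigma^2+C'\tau(M)+C\eps$. Let $M\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:crit}]
It remains to prove that $\Ju(\mu)\le J_\theta(\mu)$ when $J_\theta(\mu)<\infty$.

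Suppose first that $\mu=\sigma_0+\sigma_1$, where the two measures have disjoint compact supports and $\mathcal E(\sigma_0)<\infty$. Mollify $\sigma_0$ by Lemma \ref{le:moll} with $h(z)=|z|^{-s}$. If $\sigma_1\ne0$, flatten its normalization by Lemma \ref{le:flat}. The cross energy converges, since $W$ is continuous and finite off the diagonal. We obtain elementary measures tending to $\mu$, whose flat parts have mass $\sigma_1(\R^d)$, and whose energies are at most $I(\mu)+C\eps+o(1)$. By Lemma \ref{le:elem} and the lower semi-continuity of $\Ju$, letting $\eps\to0$,
\begin{equation}\label{eq:two}
\Ju(\mu)\le I(\mu)+\frac\kappa\theta\,\sigma_1(\R^d).
\end{equation}

For a general $\mu$, choose compact sets $K_0^n\subset\{U^\mu\le n\}$ and $K_1^n\subset\{U^\mu=\infty\}$ with $\mu(K_0^n\cup K_1^n)\to1$. The restriction of $\mu$ to $K_0^n$ has Riesz energy at most $n$. So \eqref{eq:two} applies to the normalized restriction of $\mu$ to $K_0^n\cup K_1^n$. These measures tend to $\mu$, and their energies are at most $I(\mu)+o(1)$ because $\varphi\ge0$. The mass they give to $K_1^n$ tends to $\pi(\mu)$, and is zero if $\pi(\mu)=0$. The lower semi-continuity of $\Ju$ gives $\Ju(\mu)\le J_\theta(\mu)$.
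\end{proof}

\end{document}
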